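\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{procedure}[theorem]{Procedure}

\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ce}[1]{\left\lceil #1\right\rceil}

\begin{document}

\title{The Domination Game: \\ An Exact Additive Value and Strategies for Both Players}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{domination game}, Dominator and Staller take turns adding vertices to a set until it dominates a given graph. Dominator wants a short game and Staller a long one. After proving the $3/5$ conjecture on forests, Marcus and Peleg asked for strategies that attain the game domination number, and for strategies for Staller.
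We show that optimal play is governed by a single dyadic rational $\mu$, which is additive over components. On every forest and every interval graph the game lasts exactly $\fl{\mu}$ moves if Dominator starts and $\ce{\mu}$ moves if Staller starts, and playing greedily with respect to $\mu$ is optimal for both players. On an arbitrary graph, $\mu$ determines the exact number of Staller's moves, and greedy play is within one move of optimal.
We then solve the game in polynomial time on proper interval graphs, and give $(1\pm\eps)$-optimal strategies for both players, computable in linear time on forests and in time $f(\eps)n^{O(1)}$ on every proper minor-closed class.
\end{abstract}

\section{Introduction}

The domination game was introduced by Bre\v{s}ar, Klav\v{z}ar and Rall \cite{BKR}. We are interested in how it should be played, a question illustrated by the following scenario.

{\em A phone company must put up masts until every house in a region has reception. The sites are chosen in turns by the company, which pays for each mast, and by the contractor, who is paid for each mast. Every new mast must reach a new house. The region consists of many distant towns. Can each town be given one score, computed without looking at the others, that tells both sides where to build next and how many masts there will be?}

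We show that such a score exists, and study how to compute it.

\paragraph{The problem.}
Let $G(V,E)$ be a graph on $n$ vertices, and let $\Gamma[v]$ be the closed neighborhood of $v$. Playing $v$ \emph{dominates} the vertices of $\Gamma[v]$, and the move is \emph{legal} if one of them was not dominated before. \emph{Dominator} and \emph{Staller} make legal moves alternately until none is left. Dominator minimizes the number of moves and Staller maximizes it. The length of the game under optimal play is $\gamma_D(G)$ if Dominator starts and $\gamma_S(G)$ if Staller starts. The ordinary domination number is $\gamma(G)$.

\paragraph{Previous approaches.}
Much of the work on the game concerns the conjecture of Kinnersley, West and Zamani \cite{KWZ} that $\gamma_D\le 3n/5$ on isolate-free graphs. Marcus and Peleg \cite{MP} gave a proof for forests, and Versteegen \cite{Ver} proved it in general. Both follow the method of Bujt\'as \cite{Buj}: positions are given values, and Dominator plays so that the value drops quickly. The values are designed for one particular bound, and the resulting strategies can be far from optimal on a given graph. Marcus and Peleg close their paper by asking for optimal strategies, for Dominator as well as for Staller.

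Computing $\gamma_D$ is PSPACE-complete in general \cite{BDKKR}. Even on trees, the best polynomial-time guarantee we know of is the factor $2$ given by $\gamma\le\gamma_D\le2\gamma-1$. A basic obstacle is that the players may switch between components, so that the game does not seem to decompose. Dorbec, Ko\v{s}mrlj and Renault \cite{DKR} bounded the game domination numbers of a union of two graphs by those of the two graphs, with an error that accumulates as components are added. The closest earlier result to ours is the Union Lemma of Dorbec, Henning, Klav\v{z}ar and Ko\v{s}mrlj \cite{DHKK}. It gives weights to partially dominated paths and bounds $\gamma_S$ of a union of such paths from above by the total weight, rounded up.

\paragraph{Motivating example.}
The stars $K_{1,2}$ and $K_{1,3}$ both have $\gamma_D=1$ and $\gamma_S=2$. Yet on four copies of the first the game lasts $6$ moves, and on four copies of the second it lasts $7$. So the two game domination numbers of a component do not describe its behavior in a union. The missing information turns out to be one fraction: the two stars have values $3/2$ and $7/4$.

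\paragraph{Our contributions.}
In Section \ref{sec:alg} we define, by a short recursion, a dyadic rational \emph{value} $\mu$ for every position. The \emph{greedy} strategies are the following: Dominator decreases $\mu$ as much as possible, and Staller decreases it as little as possible. Our main result is proved in Section \ref{sec:analysis}.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with components $G_1,\dots,G_k$, and let $\mu=\mu(G)$.
\begin{enumerate}[(a)]
\item $\mu=\mu(G_1)+\dots+\mu(G_k)$.
\item $\fl{\gamma_D(G)/2}=\fl{\mu/2}$ and $\ce{\gamma_S(G)/2}=\ce{\mu/2}$. Each greedy strategy guarantees a length within one move of the optimum, against every opponent.
\item If $G$ is a forest or an interval graph, then
\[\gamma_D(G)=\fl{\mu}\qquad\text{and}\qquad\gamma_S(G)=\ce{\mu},\]
and both greedy strategies are optimal.
\end{enumerate}
\end{theorem}

Thus one value function serves all graphs and both players, and a move can be evaluated inside its own component. Section \ref{sec:impl} turns this into algorithms.

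\begin{theorem}\label{thm:exact}
The numbers $\gamma_D$ and $\gamma_S$, and optimal moves for both players, can be computed in polynomial time on proper interval graphs, and in time $n^{\ell+O(1)}$ on forests in which every tree has at most $\ell$ leaves.
\end{theorem}

Let $\gamma_*$ denote either $\gamma_D$ or $\gamma_S$. An \emph{$\eps$-solution} of the game consists of an estimate of $\gamma_*$ with error at most $\eps\gamma_*$, a strategy for Dominator that ends the game within $(1+\eps)\gamma_*$ moves, and a strategy for Staller that makes it last at least $(1-\eps)\gamma_*$ moves. The running times below apply to the estimate and to each move.

\begin{theorem}\label{thm:approx}
For every $0<\eps<1$, an $\eps$-solution can be computed
\begin{enumerate}[(a)]
\item in time $2^{O(1/\eps)}n$ on forests;
\item in time $f(\eps)n^{O(1)}$ on every class of polynomial expansion, and in particular on planar graphs and on every proper minor-closed class;
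\item in time $n^{O(w/\eps)}$ on graphs given with a decomposition of mim-width at most $w$, where $w\ge1$.
\end{enumerate}
\end{theorem}

Part (c) covers interval, circular-arc and permutation graphs \cite{BV}, and graphs of bounded clique-width \cite{OS}. Theorem \ref{thm:hard} shows that some restriction on the graphs is needed, and that $f$ cannot be a polynomial on planar graphs, unless $\mathrm{P}=\mathrm{NP}$. Our proofs of Theorems \ref{thm:main}(a,b) and \ref{thm:approx}(b) also apply to the total domination game, and to transversal games on hypergraphs \cite{BHT} (in the latter theorem, when the incidence graphs have polynomial expansion).

We borrow several ideas. Additive mean values of scoring games, and the strategy of answering in the same component, go back to Milnor \cite{Mil} and Hanner \cite{Han}. Our recursion uses Conway's simplicity rule \cite{Con}, and the passage from a scoring game to numbers resembles the chilling of Go endgames \cite{BW}. Commuting moves are a familiar way of showing that a game is a number \cite{CHNS}. The new point is that, once only Staller's moves are counted, \emph{every} position of the domination game is described exactly by a number. Our proofs of this assume no game theory. Approximation by separators is due to Lipton and Tarjan \cite{LT}, and an approximation scheme for $\gamma$ under polynomial expansion was given in \cite{HQ}.

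\section{Notation and Preliminaries}

\paragraph{Boards and positions.}
A \emph{board} consists of a finite set of \emph{moves}, a finite set $U$ of \emph{targets}, and for every move $v$ a set $\Gamma[v]\subseteq U$ of targets that it \emph{covers}. Every target is covered by some move. In the domination game, both the moves and the targets are the vertices of $G$. Open neighborhoods give the total domination game.

A \emph{position} is a set $W\subseteq U$, the targets not yet covered. A move $v$ is legal in $W$ if $\Gamma[v]\cap W\ne\emptyset$. For any move $v$, legal or not, let $W|v=W\setminus\Gamma[v]$, and define $W|X$ similarly for a set $X$ of moves. Note that $W|u|v=W|v|u$. We have $\gamma_D(\emptyset)=\gamma_S(\emptyset)=0$, and otherwise
\begin{equation}\label{eq:gamma}
\gamma_D(W)=1+\min_v\gamma_S(W|v),\qquad\gamma_S(W)=1+\max_v\gamma_D(W|v).
\end{equation}
Here and below, $\min_v$ and $\max_v$ range over the legal moves. A parameter of a graph is that of its initial position $V$.

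Let $\gamma(W)$ be the least number of moves that together cover $W$. As Dominator may play these moves one by one,
\begin{equation}\label{eq:cover}
\gamma(W)\le\gamma_*(W)\le2\gamma(W).
\end{equation}
Two positions are \emph{independent} if no move is legal in both. Independent positions are disjoint, and their subsets are independent too.

\paragraph{Counting Staller's moves.}
Under optimal play, Staller makes
\[s_D(W)=\fl{\gamma_D(W)/2}\qquad\text{or}\qquad s_S(W)=\ce{\gamma_S(W)/2}\]
moves, according to who starts. By (\ref{eq:gamma}), for $W\neq\emptyset$,
\begin{equation}\label{eq:s}
s_D(W)=\min_v s_S(W|v),\qquad s_S(W)=1+\max_v s_D(W|v).
\end{equation}
A move that is optimal in (\ref{eq:gamma}) is optimal in (\ref{eq:s}) as well.

\paragraph{Simplest numbers.}
The \emph{rank} of a dyadic rational $x$ is the least $j\ge0$ such that $x$ is an integer multiple of $2^{1-j}$. Even integers have rank $0$, odd integers have rank $1$, the numbers $\frac12,\frac32,\dots$ have rank $2$, and so on.

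\begin{observation}\label{obs:rank}
If $x$ has rank $j\ge1$, then $x\pm2^{1-j}$ have smaller rank, and no number of smaller rank lies strictly between these two.
\end{observation}

Hence any two numbers of the same positive rank are separated by a number of smaller rank. An open interval of length at most $2$ contains at most one even integer. Every nonempty interval of this kind therefore contains a unique number of minimum rank, its \emph{simplest} number.

\begin{observation}\label{obs:round}
Let $\alpha<x<\beta$, and suppose that $(\alpha,\beta)$ contains no integer, except possibly $x$. Then $\ce{x}=\fl{\alpha}+1$ and $\fl{x}=\ce{\beta}-1$.
\end{observation}

\section{The algorithm}\label{sec:alg}

\subsection{The value function}

\begin{definition}\label{def:mu}
Let $\mu(\emptyset)=0$. For $W\ne\emptyset$, let
\[A(W)=\max_v\mu(W|v),\qquad B(W)=\min_v\mu(W|v),\]
and let the \emph{value} $\mu(W)$ be the simplest number in the open interval
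\[I(W)=\bigl(A(W),\;B(W)+2\bigr).\]
\end{definition}

The length of $I(W)$ is at most $2$. We must check that it is not empty.

\begin{claim}\label{cl:gain}
The value is well defined. For every position $W$ and every move $v$,
\begin{equation}\label{eq:gain}
\mu(W)-2<\mu(W|v)\le\mu(W),
\end{equation}
and the right inequality is strict if $v$ is legal.
\end{claim}
\begin{proof}
We use induction on $|W|$. If $v$ is not legal in $W$, then $W|v=W$ and (\ref{eq:gain}) is trivial. Let $u$ and $v$ be legal. Applying (\ref{eq:gain}) to the smaller positions $W|v$ and $W|u$ gives
\[\mu(W|v)-2<\mu(W|v|u)=\mu(W|u|v)\le\mu(W|u).\]
Hence $A(W)<B(W)+2$, and $\mu(W)$ is defined. As it lies in $I(W)$, every legal $v$ satisfies $\mu(W|v)<\mu(W)<\mu(W|v)+2$.
\end{proof}

By induction, $\mu(W)$ has rank at most $|W|$. Indeed, the ends of $I(W)$ are multiples of $2^{2-|W|}$, so $I(W)$ contains $A(W)+2^{1-|W|}$. Thus values have $O(|W|)$ bits.

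\subsection{Greedy play}

The \emph{gain} of a legal move $v$ is $\mu(W)-\mu(W|v)$. It lies strictly between $0$ and $2$.

\begin{procedure}\label{proc:greedy}
While the current position $W$ is not empty:
\begin{enumerate}
\item Compute the gain of every legal move.
\item On Dominator's turn, play a move of maximum gain. On Staller's turn, play a move of minimum gain. Break ties arbitrarily.
\end{enumerate}
\end{procedure}

\paragraph{Examples.}
One, two and three consecutive undominated vertices inside a long path have the intervals $(0,2)$, $(1,2)$ and $(\frac32,2)$. Their values $1$, $\frac32$ and $\frac74$ are the weights used in \cite{DHKK}.

Let $a_j$ be the value of a star with a dominated center and $j$ undominated leaves. Then $a_0=0$, and $a_j$ is the simplest number in $(a_{j-1},2)$. So $a_j=2-2^{1-j}$. The initial position of $K_{1,j}$ has the same interval, and hence
\begin{equation}\label{eq:star}
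\mu(K_{1,j})=2-2^{1-j}.
\end{equation}

The intervals of $P_4$ and $C_5$ are $(\frac32,3)$ and $(\frac32,\frac72)$, so both graphs have value $2$. Since $\gamma_D(P_4)=2$ and $\gamma_D(C_5)=3$, no function of $\mu$ can remove the uncertainty of one move in Theorem \ref{thm:main}(b).

\section{Analysis}\label{sec:analysis}

Section \ref{sub:add} shows that values add. Section \ref{sub:staller} relates them to the number of Staller's moves, and Section \ref{sub:nominus} to the total number of moves. Section \ref{sub:concl} combines the results.

\subsection{Independent positions}\label{sub:add}

\begin{lemma}\label{lem:add}
If $W_1$ and $W_2$ are independent, then $\mu(W_1\cup W_2)=\mu(W_1)+\mu(W_2)$.
\end{lemma}
\begin{proof}
We use induction on $|W_1|+|W_2|$, and may assume that neither set is empty. Write $W=W_1\cup W_2$, $x=\mu(W_1)$ and $y=\mu(W_2)$. A legal move changes exactly one of the two sets, so by induction
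\[I(W)=\bigl(I(W_1)+y\bigr)\cap\bigl(x+I(W_2)\bigr).\]
In particular $x+y\in I(W)$. Let $j$ be the rank of $x+y$. If $j=0$, we are done. Otherwise one of the summands, say $x$, has rank $i\ge j$. The numbers $x\pm2^{1-i}$ have smaller rank than $x$, and therefore lie outside $I(W_1)$. It follows that
\[I(W)\subseteq(x+y-2^{1-i},\,x+y+2^{1-i})\subseteq(x+y-2^{1-j},\,x+y+2^{1-j}).\]
By Observation \ref{obs:rank}, this interval contains no number of rank less than $j$. So $x+y$ is the simplest number in $I(W)$.
\end{proof}

Consequently, the gain of a move can be computed in the independent part in which it is played.

\subsection{Staller's moves}\label{sub:staller}

\begin{lemma}\label{lem:s}
For every position $W$, we have $s_D(W)=\fl{\mu(W)/2}$ and $s_S(W)=\ce{\mu(W)/2}$.
\end{lemma}
\begin{proof}
This holds for $W=\emptyset$. Otherwise, by (\ref{eq:s}) and induction,
\[s_D(W)=\ce{B(W)/2},\qquad s_S(W)=\fl{A(W)/2}+1.\]
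If $I(W)$ contains an even integer, then it contains only one, and this integer is $\mu(W)$. So Observation \ref{obs:round} applies to $x=\mu(W)/2$ and the interval $\bigl(A(W)/2,\,B(W)/2+1\bigr)$, and yields both equalities.
\end{proof}

Together with Claim \ref{cl:gain}, this gives the following.

\begin{corollary}\label{cor:s}
For every position $W$ and every move $v$, we have $s_D(W)\le s_S(W)\le s_D(W)+1$ and $s_S(W|v)\le s_S(W)$.
\end{corollary}

\subsection{Forests and interval graphs}\label{sub:nominus}

Following \cite{DKR}, call $W$ \emph{no-minus} if $\gamma_D(W')\le\gamma_S(W')$ for all $W'\subseteq W$.

\begin{lemma}\label{lem:nominus}
If $W$ is no-minus, then $\gamma_D(W)=\fl{\mu(W)}$ and $\gamma_S(W)=\ce{\mu(W)}$.
\end{lemma}
\begin{proof}
Let $W\neq\emptyset$. By (\ref{eq:gamma}) and induction,
\[\gamma_S(W)=\fl{A(W)}+1,\qquad\gamma_D(W)=\ce{B(W)+2}-1.\]
So the integers in $I(W)$ are exactly the integers $j$ with $\gamma_S(W)\le j\le\gamma_D(W)$. There is at most one of them, and if there is one, then it equals $\mu(W)$. Now apply Observation \ref{obs:round}.
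\end{proof}

Forests are no-minus by \cite{KWZ}, and further classes, including interval graphs, are treated in \cite{DKR}. For completeness we give one argument for the cases we need. A \emph{pivot} of $W$ is a pair $(w,v)$, where $w\in W$, the move $v$ covers $w$, and $\Gamma[u]\cap W\subseteq\Gamma[v]$ for every move $u$ that covers $w$.

\begin{claim}\label{cl:pivot}
If every nonempty position of a board has a pivot, then every position is no-minus.
\end{claim}
\begin{proof}
We prove by induction on $|W|$ that $W$ is no-minus, and that for every pivot $(w,v)$ of $W$, with $W'=W|v$,
\begin{equation}\label{eq:pivot}
\gamma_D(W)\ge1+\gamma_D(W'),\qquad\gamma_S(W)\ge1+\gamma_S(W').
\end{equation}

For the first inequality we show that $\gamma_S(W|u)\ge\gamma_D(W')$ for every legal move $u$.

\smallskip\noindent{\bf Case (a):} $u$ covers $w$. Then $W'=W|u|v$. By Lemma \ref{lem:nominus}, applied to smaller positions, and by Claim \ref{cl:gain},
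$\gamma_S(W|u)\ge\mu(W|u)\ge\mu(W')\ge\gamma_D(W')$.

\smallskip\noindent{\bf Case (b):} $u$ does not cover $w$. Then $(w,v)$ is a pivot of $W|u$, so $\gamma_S(W|u)\ge1+\gamma_S(W'|u)$. The right side is at least $\gamma_D(W')$: by (\ref{eq:gamma}) if $u$ is legal in $W'$, and because $W'$ is no-minus otherwise.

\smallskip
The second inequality is clear if $W'=\emptyset$. Otherwise, let $u$ be an optimal move for Staller in $W'$. Being legal in $W'$, it does not cover $w$. So $(w,v)$ is a pivot of $W|u$, and
\[\gamma_S(W)\ge1+\gamma_D(W|u)\ge2+\gamma_D(W'|u)=1+\gamma_S(W').\]

Finally, Dominator may start with $v$, so $\gamma_D(W)\le1+\gamma_S(W')\le\gamma_S(W)$.
\end{proof}

\begin{claim}\label{cl:haspivot}
In the domination game on a forest or on an interval graph, every nonempty position $W$ has a pivot.
\end{claim}
\begin{proof}
In a forest, root every tree and let $w$ be a deepest vertex of $W$. Let $v$ be the parent of $w$, or $w$ itself if it is a root. A vertex of $\Gamma[w]$ other than $v$ covers no vertex of $W$ except $w$ and possibly $v$.

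In an interval graph, let $w\in W$ have the leftmost right endpoint $r_w$, and let $v\in\Gamma[w]$ have the rightmost right endpoint $r_v$. Then $v$ contains $[r_w,r_v]$. An interval of $W$ that meets some $u\in\Gamma[w]$ starts at or before $r_v$ and ends at or after $r_w$. Hence it meets $v$.
\end{proof}

\subsection{Analysis conclusion}\label{sub:concl}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) is Lemma \ref{lem:add}, and the equalities in (b) are Lemma \ref{lem:s}. By that lemma, greedy moves attain the minimum and the maximum in (\ref{eq:s}). So in the Dominator-start game, a greedy Dominator allows Staller at most $s_D$ moves, and a greedy Staller makes at least $s_D$ moves. The game then has length at most $2s_D+1\le\gamma_D+1$, respectively at least $2s_D\ge\gamma_D-1$. In the Staller-start game the corresponding bounds are $2s_S\le\gamma_S+1$ and $2s_S-1\ge\gamma_S-1$.

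In (c), every position is no-minus by Claims \ref{cl:pivot} and \ref{cl:haspivot}. Lemma \ref{lem:nominus} gives the formulas, and shows that greedy moves attain the minimum and the maximum in (\ref{eq:gamma}).
\end{proof}

By parts (a) and (b), $\mu(G)$ is the limit of $\gamma_D(kG)/k$, where $kG$ is the union of $k$ copies of $G$. So $\mu$ is the only additive parameter that stays within a constant of $\gamma_D$. Moreover, none of its digits can be discarded.

\begin{corollary}
Two forests $F_1$ and $F_2$ satisfy $\gamma_D(F_1\cup F)=\gamma_D(F_2\cup F)$ for every forest $F$ disjoint from them if and only if $\mu(F_1)=\mu(F_2)$.
\end{corollary}
\begin{proof}
Equal values suffice by Theorem \ref{thm:main}. Suppose that $\mu(F_2)-\mu(F_1)>2^{1-j}$ for some $j\ge2$. By (\ref{eq:star}), unions of copies of $K_{1,j}$ realize every multiple of $2^{1-j}$ modulo $1$. So for some such union $F$ there is an integer in the interval $\bigl(\mu(F_1\cup F),\,\mu(F_2\cup F)\bigr]$, and the floors of its ends differ.
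\end{proof}

\section{Implementing the algorithm}\label{sec:impl}

\subsection{Exact implementations}

By Lemma \ref{lem:add}, it is enough to tabulate $\mu$ on a family of positions such that every move splits a member into independent members.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
The vertices of a proper interval graph can be numbered so that $\Gamma[i]=\{l_i,\dots,r_i\}$, where both $l_i$ and $r_i$ are nondecreasing in $i$. Consider the $O(n^2)$ positions $\{a,\dots,b\}$. Playing $i$ in one of them leaves the targets below $l_i$ and those above $r_i$. These two positions are of the same form, or empty. They are independent, since a move $j$ legal in both would have $l_j<l_i$ and $r_j>r_i$. Hence each value is obtained from $O(n)$ sums of values of shorter segments.

In a forest, for a subtree $K$ let $W_K=\{u:\Gamma[u]\subseteq K\}$. The initial position is the union of the sets $W_K$ over the components. A move $v$ that is legal in $W_K$ lies in $K$, and $W_K|v$ is the union of the independent positions $W_{K'}$, where $K'$ ranges over the components of $K-v$. A subtree is determined by its leaves and has at most $\ell$ of them, so there are $n^{\ell+O(1)}$ positions to tabulate.

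In both cases the numbers have $O(n)$ bits, and Theorem \ref{thm:main}(c) turns the table into $\gamma_D$, $\gamma_S$ and optimal moves.
\end{proof}

\subsection{Approximate implementations}

In general the table is too large. However, by Claim \ref{cl:gain}, a move changes the value by less than $2$. So we can afford a few moves whose only purpose is to break the board into parts on which the game is short.

\begin{definition}
An \emph{$(\eta,c)$-splitting} of a board with target set $U$ consists of a set $X$ of moves and a partition of $U|X$ into pairwise independent \emph{parts} $W_1,\dots,W_q$, such that $\gamma(W_i)\le c$ for all $i$, and $|X|+q\le\eta\gamma(U)+1$.
\end{definition}

Given a splitting, let $Y$ be the set of moves played so far, and write $W_i'=W_i|Y$. To \emph{play in} a nonempty part means to make a move that is optimal for the game on $W_i'$ alone. Such a move is legal in the actual game.

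\begin{procedure}\label{proc:split}
Dominator plays legal moves of $X$ as long as there are any. From then on, and for Staller from the start, the rule is as follows.
\begin{enumerate}
\item If the opponent's last move changed a part $W_i'$ and left it nonempty, play in that part.
\item Otherwise, play in any nonempty part. If there is none, make any legal move.
\end{enumerate}
\end{procedure}

\begin{lemma}\label{lem:split}
Let $\sigma=\sum_i s_D(W_i)$ and $k=|X|+q$. Whoever starts, Procedure \ref{proc:split} guarantees a length of at most $2\sigma+2k+1$ when Dominator follows it, and of at least $2\sigma-1$ when Staller follows it.
\end{lemma}
\begin{proof}
Suppose Dominator follows the procedure. Staller makes at most $|X|$ moves before her first turn at which no move of $X$ is legal. From that turn on, the position is the union of the sets $W_i'$. At that turn, Corollary \ref{cor:s} gives $\sum_i s_S(W_i')\le\sigma+q$. When she plays $v$ in $W_i'$, we have $s_D(W_i'|v)\le s_S(W_i')-1$ by (\ref{eq:s}). If the part is not empty, Dominator's answer leaves a part whose $s_S$ equals $s_D(W_i'|v)$. If it is empty, its $s_S$ is $0$, and his move does not increase $s_S$ on any other part. So the sum drops by at least $1$ for each of her moves. She makes at most $\sigma+k$ moves in all, and the upper bound follows.

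Now suppose Staller follows the procedure, and consider the sum $\sum_i s_D(W_i')$, which starts at $\sigma$. Let Dominator play $v$. If this changes a part $W_i'$, then $s_S(W_i'|v)\ge s_D(W_i')$ by (\ref{eq:s}). If that part is not empty, her answer leaves a part whose $s_D$ is $s_S(W_i'|v)-1$, so the sum drops by at most $1$. If it is empty, then $s_D(W_i')=0$ and his move did not change the sum. In this case, and also when no part was changed or she opens the game, she plays in some nonempty part $W_j'$, if there is one. Its $s_D$ becomes $s_S(W_j')-1\ge s_D(W_j')-1$. Thus the sum drops by at most $1$ for each of her moves. It ends at $0$, so she makes at least $\sigma$ moves.
\end{proof}

\begin{corollary}\label{cor:reduce}
Suppose we can find $(\eps/4,c)$-splittings, and can decide whether $\gamma_*(W)\le\ell$ for any position $W$ and any $\ell\le\max(2c,16/\eps)$. Then we can compute an $\eps$-solution with polynomially many such decisions per move.
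\end{corollary}
\begin{proof}
If $\gamma_*(U)\le16/\eps$, we solve the game exactly. Otherwise $\gamma(U)>8/\eps$ by (\ref{eq:cover}). Every part has $\gamma_*(W_i')\le2c$, so we can compute $\sigma$ and follow Procedure \ref{proc:split}. By Lemma \ref{lem:split}, $\gamma_*(U)$ lies in $[2\sigma-1,\,2\sigma+2k+1]$, and the two strategies guarantee the two ends of this interval. Its length is
$2k+2\le\eps\gamma(U)/2+4\le\eps\gamma_*(U)$.
\end{proof}

It remains to find splittings and to solve short games.

\subsubsection{Forests}

\begin{claim}\label{cl:forest}
Let $W$ be a position in a forest $F$, given with a set $D$ of at most $c$ vertices that dominates it. Then $\gamma_D(W)$, $\gamma_S(W)$ and optimal moves can be found in time $O(|F|)+2^{O(c)}$.
\end{claim}
\begin{proof}
Delete the edges with no end in $W$. Then delete the vertices outside $W\cup D$ that have degree at most $1$, and \emph{mark} their neighbors. A mark records that there is a move covering this target alone. Every remaining vertex outside $D$ of degree $1$ is a target adjacent to $D$. Call these vertices \emph{twigs}, and let $F'$ be the forest without them.

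We show that $|F'|\le6c$. Every vertex of $F'-D$ has degree at least $2$ in $F'$. Let $t$ of these vertices be targets, and let $p$ be the number of the others. Contract each of the $t$ targets into a neighbor in $D$. This gives a forest on $|D|+p$ vertices in which the $p$ vertices are pairwise nonadjacent and have degree at least $2$. Hence $p\le c$, and the forest has at most $2c$ edges. Each of the $t$ targets is an end of one of these edges, so $t\le4c$.

The twigs fall into at most $2c$ classes, according to their neighbor and their mark, and twigs of one class are interchangeable. A move either covers all twigs at a vertex of $D$, or covers at most one twig. By (\ref{eq:cover}), we need only examine plays of at most $2c$ moves. Up to symmetry, a position in such a play is described by a subset of $F'$, the set of exhausted classes, and the numbers of twigs lost by the other classes, which sum to at most $2c$. There are at most $2^{6c}2^{2c}\binom{4c}{2c}$ descriptions, each with $O(c)$ inequivalent moves. Dynamic programming over the description and the number of moves left solves the game.
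\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}(a)]
Compute a minimum dominating set $D$ in linear time \cite{CGH}. If $|D|\le8/\eps$, apply Claim \ref{cl:forest} to the whole forest. Otherwise let $h=\ce{8/\eps}$, and scan the rooted trees from the leaves up. Whenever the remaining subtree of a vertex contains at least $h$ vertices of $D$, put the vertex in $X$ and detach that subtree. Then $|X|\le|D|/h$, and every component of $F-X$ has fewer than $h$ vertices of $D$.

After $X$ is played, the targets in different components are independent, and each target is dominated by a vertex of $D$ in its own component. Gather the components into groups with at most $2h$ vertices of $D$ each, all but one of them having at least $h$. This is an $(\eps/4,2h)$-splitting. The groups are disjoint subforests, so Claim \ref{cl:forest} solves all the parts in total time $2^{O(1/\eps)}n$. The error is bounded as in Corollary \ref{cor:reduce}.
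\end{proof}

\subsubsection{Polynomial expansion}

An \emph{$r$-minor} of a graph is obtained by contracting disjoint subgraphs of radius at most $r$ and deleting vertices and edges. Let $\nabla_r$ be the largest ratio of edges to vertices in an $r$-minor. A class has \emph{polynomial expansion} if $\nabla_r$ is bounded on it by a polynomial in $r$. Every proper minor-closed class has this property. It passes to subgraphs and to $1$-minors, and survives the addition of a bounded number of vertices. We use the following facts.

\begin{description}
\item[(F1)] A subgraph-closed class has polynomial expansion if and only if, for some $\delta>0$, every $h$-vertex member has a set of $O(h^{1-\delta})$ vertices whose removal leaves components of size at most $2h/3$. Such a set can be found in polynomial time \cite{DN}.
\item[(F2)] Consequently, for every $\theta>0$ one can find in polynomial time at most $\theta h$ vertices whose removal leaves components of size $\theta^{-O(1)}$; see \cite[Section 2]{HQnotes}.
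\item[(F3)] On a class of polynomial expansion, a dominating set within a constant factor of the minimum can be found in linear time \cite{Dvo}.
\item[(F4)] On such a class, with unary predicates allowed, a first-order sentence $\varphi$ can be decided in time $f(\varphi)n$ \cite{DKT}.
\end{description}

The \emph{incidence graph} of a board joins each move to the targets it covers. For the domination game and the total domination game it has two copies of each vertex of $G$. If the graphs $G$ have polynomial expansion, then so do these incidence graphs. To see this, project an $h$-vertex subgraph to $G$, apply (F1) to depth three so that the components have at most $h/3$ vertices, and remove both copies of each separating vertex. The components left have at most $2h/3$ vertices, and (F1) applies in the other direction.

The incidence graph may have no separator that is small compared with $\gamma(U)$. We therefore separate a smaller graph. The linking step below follows a counting argument of Gajarsk\'y et al.\ \cite{Gaj}.

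\begin{lemma}\label{lem:expansion}
If the incidence graphs of a family of boards have polynomial expansion, then for every $0<\eta<1$ an $(\eta,\eta^{-O(1)})$-splitting can be found in polynomial time.
\end{lemma}
\begin{proof}
Add to the incidence graph a vertex adjacent to all moves, and apply (F3). Drop the new vertex from the dominating set, and replace each target in it by a move covering that target. This gives a set $D$ of moves that covers $U$, with $|D|=O(\gamma(U))$. Assign each target to a move $d\in D$ that covers it, and call the set assigned to $d$ the \emph{bag} of $d$. A move \emph{meets} a bag if it covers one of its targets.

Scan the moves $v\notin D$. If $v$ meets the bags of two moves $d,d'\in D$ that are not yet \emph{linked}, then link one such pair, call $v$ \emph{special}, and set $a(v)=d$. At the end, any two bags met by a non-special move outside $D$ are linked. The links form a $2$-minor of the incidence graph: contract each $d$ with its bag and with the special moves $v$ that have $a(v)=d$. Hence there are at most $\nabla_2|D|$ special moves.

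Let $J$ be the $1$-minor obtained by contracting each $d\in D$ with its bag, and deleting the non-special moves outside $D$. It has $O(\gamma(U))$ vertices. By (F2), we can find a set $Z$ of at most $\eta\gamma(U)/4$ vertices such that the components of $J-Z$ have size at most $c=\eta^{-O(1)}$. We may take $c\ge2|D|/(\eta\gamma(U))$. Let
\[X=Z\cup\{a(v):v\in Z\text{ is special}\}.\]

Suppose that a move $v$ covers targets of $U|X$ in the bags of two distinct moves $d,d'\in D$. Then none of $v,d,d'$ is in $X$. We claim that $d$ and $d'$ lie in the same component of $J-Z$.

\smallskip\noindent{\bf Case (a):} $v$ is a vertex of $J$. Then $v\notin Z$, and $v$ is equal or adjacent to each of $d$ and $d'$.

\smallskip\noindent{\bf Case (b):} $v$ is not a vertex of $J$. Then $d$ and $d'$ were linked by a special move $u$, which is adjacent to both in $J$. Since $a(u)\in\{d,d'\}$ is not in $X$, we have $u\notin Z$.

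\smallskip
So the components of $J-Z$ divide $U|X$ into independent sets. Gather the components into groups with at most $2c$ members of $D$ each, all but one having at least $c$. Each resulting part is covered by at most $2c$ moves, and $|X|+q\le2|Z|+|D|/c+1\le\eta\gamma(U)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}(b)]
By (\ref{eq:gamma}), the statement $\gamma_*(W)\le\ell$ is a first-order sentence about the incidence graph, with predicates for the moves and for $W$, whose length depends only on $\ell$. Now combine (F4), Lemma \ref{lem:expansion} and Corollary \ref{cor:reduce}.
\end{proof}

\subsubsection{Bounded mim-width}

A \emph{decomposition of mim-width at most $w$} is a rooted binary tree whose leaves are the vertices of $G$, with the following property. For every node $t$, with set $V_t$ of leaves below it, the bipartite graph of the edges between $V_t$ and $V\setminus V_t$ has no induced matching of more than $w$ edges. Here a cut may have many edges, but a few moves neutralize all of them.

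\begin{proof}[Proof of Theorem \ref{thm:approx}(c)]
Take an inclusion-minimal set outside $V_t$ that dominates all vertices of $V_t$ having a neighbor outside. Each member has a private neighbor in $V_t$, so the set has at most $w$ members. Doing the same on the other side, we get a set $X_t$ of at most $2w$ moves, after which the targets on the two sides are independent.

Let $\eta=\eps/4$ and $h=2w+\ce{(2w+1)/\eta}$. Start with $W=V$ and $X=\emptyset$. While $\gamma(W)>h$, take a lowest node $t$ with $\gamma(W\cap V_t)>h$. Considering its two children gives $\gamma(W\cap V_t)\le2h$. Add $X_t$ to $X$, set aside $(W|X_t)\cap V_t$, and replace $W$ by $(W|X_t)\setminus V_t$.

The sets put aside are pairwise independent, and each needs more than $h-2w$ moves to be covered. So there are at most $\eta\gamma(G)/(2w+1)$ of them. These sets and the final $W$, less the vertices dominated by $X$, form an $(\eta,2h)$-splitting. Exhaustive search evaluates all the conditions, and decides whether $\gamma_*\le\ell$ for $\ell=O(h)$, in time $n^{O(h)}$. Corollary \ref{cor:reduce} completes the proof.
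\end{proof}

\subsection{Limits of efficient implementation}

\begin{theorem}\label{thm:hard}
Assume $\mathrm{P}\neq\mathrm{NP}$.
\begin{enumerate}[(a)]
\item There is no fully polynomial approximation scheme for $\gamma_D$ on planar graphs.
\item For some $\Delta$ and $\eps_0>0$, there is no polynomial-time $(1+\eps_0)$-approximation of $\gamma_D$ on graphs of maximum degree $\Delta$.
\item There is no polynomial-time constant-factor approximation of $\gamma_D$ on all graphs.
\end{enumerate}
In particular, a minor-closed class admits a polynomial-time approximation scheme for $\gamma_D$ if and only if it is not the class of all graphs.
\end{theorem}
\begin{proof}
Part (c) follows from (\ref{eq:cover}) and the hardness of approximating $\gamma$ within any constant factor \cite{RS}.

For the other parts, let $H$ be an isolate-free graph with vertex cover number $\tau$. Form $G$ by adding, for each edge of $H$, $K$ new vertices adjacent to both of its ends. A vertex cover of $H$ dominates $G$, so $\gamma_D(G)\le2\tau-1$.

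Let Staller play an undominated new vertex as long as there is one, and suppose that the last new vertex is dominated at move $t$. By then at most $(t+1)/2$ vertices of $H$ have been played. If an edge of $H$ has neither end among them, then all its $K$ new vertices have been played, so there are at most $t/K$ such edges. Hence $\tau\le(t+1)/2+t/K$, and
\[\frac{2\tau-1}{1+2/K}\le\gamma_D(G)\le2\tau-1.\]

For $K>4|V(H)|$ this gives $\gamma_D(G)=2\tau-1$. The graph $G$ is planar if $H$ is, and planar vertex cover is NP-hard \cite{GJS}. As $\gamma_D(G)$ is an integer of size at most $n$, part (a) follows. For (b), let $H$ be cubic, where $\tau$ is NP-hard to approximate within some constant factor greater than $1$ \cite{AK}, and let $K$ be a large constant.
\end{proof}

\section{Conclusions}

The method of values and greedy moves, developed to prove upper bounds, has an exact form. One additive value gives optimal strategies for both players on forests and interval graphs, and strategies within one move of optimal on all graphs. Optimal play can be computed exactly when there are few independent pieces to tabulate, and to any fixed accuracy on the classes of Theorem \ref{thm:approx}.

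Our results have two limitations. First, we do not compute $\mu$ exactly in polynomial time on all trees, so there our efficient strategies are only approximately optimal. Second, on graphs that are not no-minus, $\mu$ does not say who makes the last move. It would be interesting to know whether a second invariant of the components determines this for a disjoint union.

\end{document}
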